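\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mr}{\operatorname{mr}}
\newcommand{\mrp}{\operatorname{mr}_+^{\R}}
\newcommand{\hmrp}{\operatorname{mr}_+^{\C}}
\newcommand{\Mp}{\operatorname{M}_+^{\R}}
\newcommand{\hMp}{\operatorname{M}_+^{\C}}
\newcommand{\Zp}{\operatorname{Z}_+}
\newcommand{\OS}{\operatorname{OS}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ip}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
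\newtheorem{defn}[thm]{Definition}

\title{Sharp bounds between real and complex minimum rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph whose complex Hermitian positive semidefinite minimum rank is
$d\ge1$ has real positive semidefinite minimum rank at most $2d-1$. It is
shown that this bound is attained for every $d\ge5$, by graphs for which
even indefinite real symmetric matrices must have rank at least $2d-1$.
For $d=3,4$ the largest possible value is determined to within one. For
zero-nonzero patterns of complex minimum rank $d\ge3$, the largest real
minimum rank is shown to be exactly $2d-2$. The lower bounds come from a
study of order embeddings of the lattice of subspaces of $\Q(i)^d$.
\end{abstract}

\section{Introduction}\label{sintro}

The minimum rank of the matrices described by a graph depends on which
matrices are admitted, and in particular on whether complex entries are
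allowed. For positive semidefinite matrices this dependence was first
established by Barioli, Barrett, Fallat, Hall, Hogben, Shader, van den
Driessche and van der Holst \cite[Example 4.1]{BBF}. They found a graph on
16 vertices for which the minimum is 3 over $\C$ and 4 over $\R$. The
subject of this paper is how large the difference can be.

Further separating examples have been found in quantum information theory;
see Lalonde \cite{Lal}, Navara and Svozil \cite{NS}, and the references in
\cite{NS}. These are also configurations in $\C^3$ that cannot be realized
in $\R^3$. For zero-nonzero patterns, the two fields were separated by
Berman, Friedland, Hogben, Rothblum and Shader \cite{BFHRS}. Disjoint
unions of the example in \cite{BBF} and single edges have complex rank $d$
and real rank $\lfloor 4d/3\rfloor$. In the other direction, the
phase-adjusted realification of Khrennikov and Svozil \cite{KS}, stated
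there for $d=3$, shows that the real rank is at most $2d$. We know of no
earlier bounds better than these two. Theorem \ref{main} below shows that
the exact answer is $2d-1$ for every $d\ge5$. For $d=3,4$ we prove only
that the answer is $2d-2$ or $2d-1$.

Graphs are finite and simple, and $|G|$ is the number of vertices of $G$.
A Hermitian matrix $[a_{jk}]$ is {\em described by} $G$ if, for $j\ne k$,
$a_{jk}\neq0$ exactly when $j$ and $k$ are adjacent. We write $\mr(G)$,
$\mrp(G)$ and $\hmrp(G)$ for the least rank of such a matrix that is,
respectively, real symmetric, real positive semidefinite, and complex
positive semidefinite. Thus $\mr(G)\le\mrp(G)$ and $\hmrp(G)\le\mrp(G)$.
The maximum positive semidefinite nullities are $\Mp(G)=|G|-\mrp(G)$ and
$\hMp(G)=|G|-\hmrp(G)$. For a zero-nonzero pattern $Y$, the least rank of a
matrix over $F$ with pattern $Y$ is $\mr^F(Y)$.

A sequence $(v_1,\dots,v_m)$ of distinct vertices is an {\em OS-set}
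\cite{OS} if each $v_k$ has a neighbor outside $\{v_1,\dots,v_k\}$ that is
adjacent to no other vertex of the component of $v_k$ in the subgraph
induced by $\{v_1,\dots,v_k\}$. The greatest length of an OS-set is
$\OS(G)$. All we need about the positive semidefinite zero forcing number
$\Zp(G)$ is the following.

\begin{thm}\label{Zp}{\rm\cite[Theorems 3.5 and 3.6]{BBF}}
Every graph $G$ satisfies $\hMp(G)\le\Zp(G)=|G|-\OS(G)$.
\end{thm}

The lower bounds use two classical theorems.

\begin{thm}[Gallai; see \cite{GRS}]\label{gallai}
For every finite $A\subseteq\Q^s$ and every $r$ there is a finite
$A'\subseteq\Q^s$ such that every $r$-coloring of $A'$ has a monochromatic
subset $a+tA$, with $a\in\Q^s$ and $t$ a positive rational.
\end{thm}

\begin{thm}[Sylvester--Gallai; see \cite{BM}]\label{SG}
If a finite set of points of a real projective space is not collinear,
then some line contains exactly two of them.
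\end{thm}

By Tarski's transfer principle, Theorem \ref{SG} holds over every real
closed field $R$. We also use ultrapowers \cite{CK}. Fix a nonprincipal
ultrafilter on the positive integers, and let $R^*$ be the real closed
field of sequences in $R$ modulo agreement for almost all $n$. By
{\L}o\'s's theorem, a first-order statement about finitely many elements of
$R^*$ is true if and only if it is true of their $n$th terms for almost
all $n$. In particular, a sequence of subspaces of $R^m$ determines a
subspace of $(R^*)^m$. This operation commutes with sums and
intersections, and the resulting dimensions and inclusions are those that
hold for almost all $n$.

The upper bounds are proved in Section \ref{supper}. In Section
\ref{semb} we introduce embeddings of the lattice of subspaces of
$\Q(i)^d$ and show that they require dimension $2d-2$. Section
\ref{srigid} describes the embeddings of exactly that dimension. In
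Section \ref{sgap} we show that these are incompatible with symmetry and
deduce the results on minimum rank.

\section{Real matrices from complex matrices}\label{supper}

In this section we refine the method of \cite{KS}, which adjusts the
phases of complex vectors and then regards them as real vectors. Taking
the phases from a single linear functional saves a dimension. For a
nonzero complex linear functional $\alpha$, let
\[N_\alpha=\{z:\im\alpha(z)=0\}.\]
This is a real hyperplane, and it contains $\overline{\alpha(x)}x$ for
every $x$.

\begin{prop}\label{upper}
For every Hermitian matrix $A$ of rank $d\ge1$ there is a real symmetric
matrix $B$ of rank at most $2d-1$ with the same zero-nonzero pattern, and
$B$ can be chosen positive semidefinite if $A$ is. Hence
$\mrp(G)\le2\hmrp(G)-1$ for every graph $G$ with an edge.
\end{prop}

\begin{proof}
Write $a_{jk}=h(x_j,x_k)$, where $x_j\in\C^d$ and $h$ is Hermitian, linear
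in its first argument, and positive definite if $A$ is positive
semidefinite. Put $z_j=\overline{\alpha(x_j)}x_j$ and
\[b_{jk}=\re h(z_j,z_k)=\re\bigl(\overline{\alpha(x_j)}\alpha(x_k)a_{jk}\bigr).\]
If $a_{jk}\ne0$, then $b_{jk}$ is a nonzero polynomial in the real
coordinates of $\alpha$. This is clear when $x_j,x_k$ are independent, and
when $x_k=cx_j$ we have $b_{jk}=|c\alpha(x_j)|^2a_{jj}$. So for a generic
$\alpha\neq0$, $B=[b_{jk}]$ has the pattern of $A$. It is a Gram matrix for
the symmetric form $\re h$ on the $(2d-1)$-dimensional space $N_\alpha$.
\end{proof}

Without symmetry a second dimension can be saved.

\begin{prop}\label{upperY}
If $\mr^\C(Y)=d\ge2$, then $\mr^\R(Y)\le2d-2$.
\end{prop}

\begin{proof}
Let $[y_k(x_j)]$ have pattern $Y$, where $x_j\in\C^d$ and the $y_k$ are
linear functionals. Choose $b\ne0$ that is not a multiple of any $x_j$ and
is not in the kernel of any nonzero $y_k$. Choose $\alpha$ vanishing at
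$b$ but at no nonzero $x_j$. After $\alpha$ is multiplied by a suitable
scalar, the real matrix with entries
$\im\bigl(\overline{y_k(b)}\,y_k(\overline{\alpha(x_j)}x_j)\bigr)$
has pattern $Y$. Each functional $z\mapsto\im(\overline{y_k(b)}y_k(z))$
vanishes at $b$, so this matrix factors through $N_\alpha/\R b$.
\end{proof}

\section{Embeddings of the lattice of subspaces}\label{semb}

In this section we prove a lower bound of $2d-2$ in a geometric setting.
From now on $K=\Q(i)$ and $E=K^d$ with $d\ge3$, $R$ is a real closed
field, and $C=R(i)$. A {\em $k$-space} is a $k$-dimensional $K$-subspace,
a {\em point} is a 1-space, and $[x]$ is the point spanned by $x$. A
{\em flag} is a chain $F=(F_1\subset\dots\subset F_{d-1})$ of subspaces of
$E$ with $\dim F_k=k$.

\begin{defn}
An {\em embedding} $V$ of $E$ in $R^m$ assigns an $R$-subspace
$V_L\subseteq R^m$ to each $K$-subspace $L\subseteq E$, so that
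$A\subseteq B$ if and only if $V_A\subseteq V_B$. It is {\em uniform} if
there are numbers $r_k$ with $\dim V_L=r_{\dim L}$ for all $L$.
\end{defn}

An embedding need not preserve sums or intersections. Two $k$-spaces
$A,A'$ are {\em adjacent} if $\dim(A\cap A')=k-1$. Given a uniform
embedding, they are {\em separated} if they are adjacent and
$\dim(V_A+V_{A'})\ge r_k+2$.

The next lemma follows the approach of Chow \cite{Chow} to adjacency
preserving maps. It rests on a standard fact: if a family of
$r$-dimensional subspaces has all pairwise intersections of dimension
$r-1$, then its members contain a common subspace of dimension $r-1$ or
lie in a common subspace of dimension $r+1$.

\begin{lem}\label{jump}
Let $V$ be a uniform embedding and let $1\le k\le d-2$. Then
$r_{k+1}\ge r_k+2$. If $k\ge2$, then some two $k$-spaces are separated.
\end{lem}

\begin{proof}
For a $(k+1)$-space $B$, let $V'_B\subseteq V_B$ be the sum of the $V_A$
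over the $k$-spaces $A\subset B$. Suppose that $\dim V'_B=r_k+1$ for every
$B$. Fix $P\subset Q$ of dimensions $k-1$ and $k+2$. The $k$-spaces and
$(k+1)$-spaces between them are the points and lines of a projective plane
over $K$. If $A,A'$ are distinct points on the line $B$, then
$V_A+V_{A'}=V'_B$, and a point $A''$ is on $B$ if and only if
$V_{A''}\subseteq V'_B$. So the images of the points meet pairwise in
dimension $r_k-1$ and do not lie in one subspace of dimension $r_k+1$.
Hence they contain a common subspace $I$ of dimension $r_k-1$. The map
$A\mapsto V_A/I$ into a projective space over $R$ is injective and
preserves both collinearity and noncollinearity.

Now consider the twelve points of the Fermat configuration,
\[[(1,-a,0)],\quad[(0,1,-b)],\quad[(-c,0,1)],\qquad a,b,c\in\{\pm1,\pm i\}.\]
The four points of each type are collinear, and three points of different
types are collinear exactly when $abc=1$. So the line through any two of
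the points contains a third, and their images contradict Theorem \ref{SG}.
Thus $\dim V'_B\ge r_k+2$ for some $B$, which proves the first assertion.

Let $k\ge2$, and suppose no two $k$-spaces in this $B$ are separated. Then
their images contain a common subspace $I$ of dimension $r_k-1$. For
distinct $k$-spaces $A,A'\subset B$ we have
$V_{A\cap A'}\subseteq V_A\cap V_{A'}=I$. So the nonzero space $A\cap A'$
lies in every $k$-space of $B$, which is impossible.
\end{proof}

To make an embedding uniform we use a Ramsey property of flags. It is
closely related to Leibman's nilpotent van der Waerden theorem
\cite{Leib}, but can be derived from Theorem \ref{gallai}. A
{\em translate} of a set $S$ of flags is a set $gS$ with $g\in\GL(E)$.

\begin{lem}\label{ramsey}
For every finite set $S$ of flags and every $r$, there is a finite set
$S'$ of flags such that every $r$-coloring of $S'$ contains a
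monochromatic translate of $S$.
\end{lem}

\begin{proof}
We prove this for all $d\ge1$ by induction, the case $d=1$ being trivial.
After translating $S$, we may assume that the hyperplane of each of its
flags is the graph of a linear functional $f$ on $K^{d-1}$. A flag with
such a hyperplane is specified by a pair $(f,F)$, where the flag $F$ of
$K^{d-1}$ is obtained by projection. So $S\subseteq A_0\times S_0$ for
finite sets $A_0$ and $S_0$.

Take $S_0'$ for $S_0$ and $r$ by induction. Choose a finite
$\Gamma\subseteq\GL_{d-1}(K)$ such that each translate of $S_0$ inside
$S_0'$ is $hS_0$ for some $h\in\Gamma$. Take $A'$ from Theorem
\ref{gallai} for $A=\{fh^{-1}:f\in A_0,\ h\in\Gamma\}$ and $r^{|S_0'|}$
colors, and put $S'=A'\times S_0'$.

Given an $r$-coloring $\chi$ of $S'$, color $f\in A'$ by the function
$\chi(f,\cdot)$, and let $a+tA$ be monochromatic. On $(a+tA)\times S_0'$
the color depends only on the second coordinate, so $(a+tA)\times hS_0$ is
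monochromatic for some $h\in\Gamma$. The linear map
$g(x,y)=(hx,\,ty+a(hx))$ sends $(f,F)$ to $(a+tfh^{-1},hF)$. Hence $gS$ is
monochromatic.
\end{proof}

\begin{defn}
A set $\cS$ of flags is {\em large} if it contains a translate of every
finite set of flags. In that case enumerate the countably many flags, and
choose $g_n\in\GL(E)$ that maps the first $n$ of them into $\cS$. If $V$ is
an embedding in $R^m$, the sequences $(V_{g_nL})_n$ define an embedding in
$(R^*)^m$, called a {\em limit of $V$ along $\cS$}.
\end{defn}

\begin{cor}\label{partition}
If a large set is partitioned into finitely many classes, then one of the
classes is large.
\end{cor}

\begin{proof}
Otherwise choose for each class a finite set with no translate in that
class, and let $S$ be the union of these sets. The large set contains a
translate of the set $S'$ of Lemma \ref{ramsey}, so one class contains a
translate of $S$, a contradiction.
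\end{proof}

\begin{thm}\label{lower}
If $E$ has an embedding $V$ in $R^m$, then $m\ge2d-2$. If $m=2d-2$, then
$V$ has a uniform limit with $r_k=2k-1$ for $1\le k\le d-1$.
\end{thm}

\begin{proof}
Partition all flags according to the sequence $(\dim V_{F_k})_k$. A limit
along a large class is uniform. For this limit $r_1\ge1$ and
$m\ge r_{d-1}+1$, and Lemma \ref{jump} gives $r_{k+1}\ge r_k+2$ for
$1\le k\le d-2$. Both assertions follow.
\end{proof}

\section{Embeddings of minimum dimension}\label{srigid}

In this section we show that for $d\ge5$, dimension $2d-2$ is attained
essentially only by the construction of Proposition \ref{upperY}. For a
$K$-space $L$, write $L_R$ for the $C$-space $L\otimes_\Q R$. A subset of
$L_R$ is {\em dense} if no nonzero polynomial in the $R$-coordinates
vanishes on it. For example, $L$ is dense in $L_R$.

\begin{defn}
A {\em chart} is a pair $(\alpha,T)$, where $\alpha$ is a nonzero
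$C$-linear functional on $E_R$ and $T:N_\alpha\to R^{2d-2}$ is a
surjective $R$-linear map. Put
\[\Phi(x)=T\bigl(\overline{\alpha(x)}x\bigr)\qquad(x\in E_R),\]
so that $\Phi(cx)=|c|^2\Phi(x)$ for $c\in C$. The chart {\em fits} an
embedding $V$ at the point $[x]$ if $\Phi(x)\in V_{[x]}$.
\end{defn}

We first find a chart for a limit of a given embedding, and then return to
the embedding itself. Call an embedding $U$ of a 3-dimensional $K$-space
$X$ {\em linear} if there is an $R$-linear isomorphism $\Theta:X_R\to U_X$
with $\Theta(L_R)=U_L$ for all $L$. The next lemma uses the
coordinatization method of von Staudt and von Neumann \cite{vN}.

\begin{lem}\label{frame}
Let $U$ be an embedding of a 3-dimensional $K$-space $X$ with
$\dim U_L=2\dim L$ for all $L$. Suppose $X$ has a basis $e_1,e_2,e_3$ such
that $U_{[e_1]},U_{[e_2]},U_{[e_3]}$ are independent and, for $j=2,3$,
$U_{[e_1+e_j]}$ meets both $U_{[e_1]}$ and $U_{[e_j]}$ trivially. Then $U$
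is linear.
\end{lem}

\begin{proof}
Use the basis to write $X=K^3$. Call 2-spaces lines, and call a subspace
rational if it is spanned by vectors in $\Q^3$. The space $U_{[e_1+e_j]}$
is the graph of an isomorphism $U_{[e_1]}\to U_{[e_j]}$. So we can identify
$U_X$ with $W^3=\Q^3\otimes_\Q W$, where $W=R^2$, in such a way that
\begin{equation}\label{rat}
U_L=(L\cap\Q^3)\otimes W
\end{equation}
for the five points in the statement. We always have
$U_{A+B}\supseteq U_A+U_B$ and $U_{A\cap B}\subseteq U_A\cap U_B$. By
dimension, the rational subspaces satisfying (\ref{rat}) are therefore
closed under sums and intersections. The five points include a quadrangle,
which generates the projective plane over $\Q$. So (\ref{rat}) holds for
all rational $L$.

Let $\ell,\ell'$ be rational lines, $c$ a rational point on neither, and
$\pi$ the projection onto $\ell'$ with kernel $c$. For any point
$p\subset\ell$, rational or not, $U_{p+c}=U_p\oplus U_c$. Hence
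$U_{\pi p}\subseteq U_{p+c}\cap U_{\ell'}=(\pi\otimes I)U_p$, with equality
by dimension. Every projectivity between lines of the plane over $\Q$ is a
product of such projections. Therefore
\begin{equation}\label{equiv}
U_{gp}=(g\otimes I)U_p\quad\text{if $g\in\GL_3(\Q)$ and $p$ is on a rational line.}
\end{equation}

Let $p=[(1,i,0)]$. Suppose $U_p$ meets $v\otimes W$ nontrivially for each
$v\in\{e_1,e_2,e_1+e_2\}$. Then $U_p=\{(aw,bw,0):a,b\in R\}$ for some $w$,
and (\ref{equiv}) gives $U_p=U_{[(1,1+i,0)]}$, contrary to injectivity. So
$U_p\cap(v\otimes W)=0$ for one of these $v$. Some $g\in\GL_3(\Q)$ fixes
$p$ and sends $[v]$ to $[e_2]$. Indeed, a rational map of the line $x_3=0$
to itself that sends $[v]$ to $[e_2]$ takes $p$ to $[(1,t,0)]$ with
$t\notin\Q$, and a rational substitution $t\mapsto a+bt$ then returns $t$
to $i$. Thus $U_p\cap(e_2\otimes W)=0$, and $U_p=\{(w,Jw,0):w\in W\}$ for a
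linear map $J$. By (\ref{rat}) and (\ref{equiv}), for $a,b\in\Q$,
\[U_{[(1,a+bi,0)]}=\{(w,aw+bJw,0):w\in W\},\qquad
U_{[(0,1,i)]}=\{(0,w,Jw):w\in W\}.\]

The spaces $U_p$ and $U_{[(0,1,i)]}$ meet trivially, so their sum is the
image of the line joining the two points. That line contains $(1,0,1)$.
So for each $w$ there is a $w'$ with $(w,0,w)=(w,Jw,0)+(0,w',Jw')$, which
gives $J^2=-I$. Identify $W$ with $C$ so that $J$ is multiplication by
$i$. Then $U_q=q_R$ for all points $q$ on the line $x_3=0$, and by
(\ref{equiv}) for all points on the three coordinate lines. Every line is
the sum of two such points, and every point is the intersection of two
lines. The dimension argument above now gives $U_L=L_R$ for all $L$.
\end{proof}

Call an embedding of $E$ in $R^{2d-2}$ {\em tight} if it is uniform with
$r_k=2k-1$ for $1\le k\le d-1$. A limit of a tight embedding is tight.
Suppose $V$ is tight, $d\ge5$, and $p$ is a point in a 4-space $Q$. Then
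$L/p\mapsto V_L/V_p$ is an embedding of $Q/p$ that doubles dimensions. We
call it the {\em section} of $V$ at $(p,Q)$.

\begin{lem}\label{sections}
If $d\ge5$, every tight embedding $V$ has a limit all of whose sections
are linear.
\end{lem}

\begin{proof}
A {\em $k$-triple} is a set of three flags that differ only in position
$k$ and whose $k$-spaces are pairwise separated. We claim that for
$k\in\{2,3\}$, every large set $\cS$ contains a $k$-triple.

Suppose not. Group the flags of $\cS$ according to their members in the
positions other than $k$. Within one group, the spaces
$V_{F_k}/V_{F_{k-1}}$ are 2-dimensional subspaces of a fixed 4-dimensional
space. Let $\omega_F$ be their Pl\"ucker vectors, so that $F_k$ and $F'_k$
are separated exactly when $\omega_F\wedge\omega_{F'}\ne0$. Choose flags
$F^1,\dots,F^s$ in the group, with $s\le6$, whose Pl\"ucker vectors span
all the others. Color $F$ by the least $j$ with
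$\omega_F\wedge\omega_{F^j}\ne0$, or by $0$ if there is none. A flag of
color $0$ is separated from no flag in its group. Two separated flags of
color $j>0$ would form a $k$-triple with $F^j$. (For more general
colorings of this kind, see \cite{PTT}.) Coloring every group in this way
partitions $\cS$ into seven classes, one of which is large. Any two
adjacent $k$-spaces extend to flags that differ only in position $k$. So a
limit along the large class has no separated $k$-spaces. Since
$2\le k\le d-2$, this contradicts Lemma \ref{jump} and proves the claim.

Now let $\cS$ be the set of flags $F$ for which the section at $(F_1,F_4)$
is not linear, and suppose $\cS$ is large. By the claim and Corollary
\ref{partition}, the flags of $\cS$ that belong to some 2-triple form a
large set. This set contains a 3-triple. Let $U$ be the common section of
these three flags. In the projective plane $F_4/F_1$, the flags give a
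point $w$ and three lines $\ell_1,\ell_2,\ell_3$ through $w$ such that any
two of the $U_{\ell_j}$ meet exactly in $U_w$. Since the flags belong to
2-triples, there are points $x,y$ on $\ell_1$ such that $U_w,U_x,U_y$ meet
pairwise trivially, and a point $z$ on $\ell_2$ with $U_z\cap U_w=0$. Then
$U_z\cap U_{\ell_1}=0$, so $U_x,U_w,U_z$ are independent. The point
$u=(x+z)\cap\ell_3$ satisfies $U_u\cap U_x\subseteq U_w\cap U_x=0$, and
likewise $U_u\cap U_z=0$. Choose a basis with
\[x=[e_1],\quad w=[e_2],\quad z=[e_3],\quad y=[e_1+e_2],\quad u=[e_1+e_3].\]
Lemma \ref{frame} shows that $U$ is linear, a contradiction.

So the complement of $\cS$ is large. In a linear section every basis
satisfies the hypotheses of Lemma \ref{frame}, and for a fixed basis these
hypotheses pass to the limit. Hence every section of a limit along the
complement of $\cS$ is linear.
\end{proof}

\begin{lem}\label{glue}
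Let $d\ge5$, and let $V$ be a tight embedding all of whose sections are
linear. Then some chart fits $V$ at every point.
\end{lem}

\begin{proof}
Fix nonzero vectors $e\in E$ and $v_0\in V_{[e]}$. Let $X$ be a 3-space
containing $e$, choose a point $p\not\subseteq X$, and put $Q=p+X$. The
section at $(p,Q)$ identifies $V_Q/V_p$ with $(Q/p)_R=X_R$. Since $V_p$ is
1-dimensional and not contained in $V_X$, the 5-dimensional space $V_X$
maps isomorphically onto an $R$-hyperplane $N_X$ of $X_R$. Let
$T_X:N_X\to V_X$ be the inverse map. For each point $q\subset X$,
\[T_X(q_R\cap N_X)=V_{p+q}\cap V_X=V_q,\]
where the second equality holds because the section at $(q,Q)$ is linear.
Write $N_X=N_{\alpha_X}$ for a $C$-linear functional $\alpha_X$ on $X_R$.
Since $\dim V_q=1$, $\alpha_X$ does not vanish on $q$. Therefore
\begin{equation}\label{local}
T_X\bigl(\overline{\alpha_X(x)}x\bigr)\text{ spans }V_{[x]}
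\quad\text{for all nonzero }x\in X.
\end{equation}
Composing $\alpha_X$ and $T_X$ with multiplication by a nonzero scalar of
$C$, or scaling $T_X$ by a nonzero scalar of $R$, preserves (\ref{local}).
So we may assume $\alpha_X(e)=1$ and $T_Xe=v_0$.

Let $L$ be a 2-space with $e\in L\subseteq X\cap X'$. We show that the
data for $X$ and $X'$ agree on $L_R$. The vectors
$z=\overline{\alpha_X(x)}x$ with $x\in L$ span the 3-dimensional space
$N_X\cap L_R$. So $T_X$ maps this space onto $V_L$, and the same holds for
$X'$. Let $\sigma=T_{X'}^{-1}T_X:N_X\cap L_R\to N_{X'}\cap L_R$. Then
$\sigma e=e$, and by (\ref{local}) the determinant $\det(z,\sigma z)$ over
$C$ vanishes for the vectors $z$ above. By density and homogeneity it
vanishes on all of $N_X\cap L_R$.

Take a $C$-basis $e,f$ of $L_R$ with $\alpha_X(f)=0$. For $t\in R$ and
$w\in C$, write $\sigma(te+wf)=\sigma_1e+\sigma_2f$. Then
$t\sigma_2=w\sigma_1$. Thus $\sigma_1=0$ when $t=0$, so $\sigma_1=t$, and
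then $\sigma_2=w$. So $\sigma$ is the identity. It follows that
$N_X\cap L_R=N_{X'}\cap L_R$, that $T_X=T_{X'}$ on this space, and that
$\alpha_X=\alpha_{X'}$ on $L_R$.

For $x\in E$ we may therefore define
\[\alpha(x)=\alpha_X(x),\qquad
\tau(x)=T_X\bigl(x-i\im(\alpha_X(x))\,e\bigr),\]
using any 3-space $X$ that contains $e$ and $x$. Any two vectors lie
together with $e$ in a 3-space, so $\alpha$ is $K$-linear and $\tau$ is
$\Q$-linear. Extend both $R$-linearly to $E_R$, and let $T$ be the
restriction of $\tau$ to $N_\alpha$. Then $T$ extends every $T_X$, so
$\Phi(x)$ spans $V_{[x]}$ for every nonzero $x\in E$. Finally,
$L\mapsto\sum_{q\subseteq L}V_q$, with the sum over points $q$, is an
embedding of $E$ in the image of $T$. So $T$ is surjective by Theorem
\ref{lower}.
\end{proof}

Information about a limit can be transferred back only at finitely many
points. The next lemma shows that this is enough.

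\begin{lem}\label{spread}
Given $d\geq3$ and $R$, there is a finite set $\Omega$ of points with the
following property. Let $V$ be an embedding in $R^{2d-2}$ with
$\dim V_p=1$ for all points $p$. If a chart fits $V$ at every point of
$\Omega$, then it fits $V$ at all points with at most one exception.
\end{lem}

\begin{proof}
By a {\em Hermitian form} we mean here an $R$-quadratic form $h$ with
$h(cx)=|c|^2h(x)$ for $c\in C$. Let $L$ be a $K$-space of dimension at
least 2. Call a set of points of $L$ {\em rich} if the only Hermitian form
on $L_R$ that vanishes at all but at most one of them is zero. A set of
points whose union is dense has a finite rich subset. Indeed, the
Hermitian forms make up a finite-dimensional space, so finitely many of
the points suffice to force a form to be zero. The other points still have
dense union, so they contain a second such finite set, and the two sets
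together are rich. We regard the hyperplanes through a point $p$ as the
points of its annihilator $p^0$ in the dual of $E$.

Let $(\alpha,T)$ be a chart, and let $\ker T=Rb$. For a $C$-linear
functional $y$ on $E_R$, the formula
\[\Psi_y(Tz)=\im\bigl(\overline{y(b)}\,y(z)\bigr)\qquad(z\in N_\alpha)\]
defines a functional on $R^{2d-2}$. For each hyperplane $H$ of $E$, choose
a nonzero functional $\psi_H$ that vanishes on $V_H$. Call a point
{\em good} if the chart fits there, and call $H=\ker y$ {\em good} if
$\Psi_y\in R\psi_H$. Call a point $p$ {\em exceptional} if $b\in p_R$, and
a hyperplane $H$ {\em exceptional} if $H_R=\ker\alpha$. At most one point
and one hyperplane are exceptional. Goodness spreads by two rules.

\smallskip
{\em Rule 1. A nonexceptional hyperplane $H=\ker y$ is good if it contains
a rich set of points that are good or exceptional.}
The Hermitian form $\psi_H(\Phi(x))$ vanishes at the good points of $H$,
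and hence on $H_R$. The vectors $z\in H_R$ with $\alpha(z)=1$ span
$H_R\cap N_\alpha$, which has dimension $2d-3$. So $\psi_H$ vanishes on
$T(H_R\cap N_\alpha)$, as does $\Psi_y$. If $y(b)\ne0$, this image is a
hyperplane, and so $\Psi_y\in R\psi_H$. If $y(b)=0$, then $\Psi_y=0$.

\smallskip
{\em Rule 2. A nonexceptional point $p=[x]$ is good if it lies on a rich
set of hyperplanes that are good or exceptional.}
Let $Tz$ span $V_p$. The Hermitian form
$y\mapsto\im(\overline{y(b)}y(z))$ vanishes at the good hyperplanes through
$p$, and hence on $(p^0)_R$. On the nonempty $C$-affine space
$\{y\in(p^0)_R:y(b)=1\}$, the affine function $y\mapsto y(z)$ thus has
values in $R$, so it is a constant $c\in R$. Hence
$z-cb\in p_R\cap N_\alpha$. If $\alpha(x)\ne0$, this intersection is
spanned by $\overline{\alpha(x)}x$, so $\Phi(x)$ spans $V_p$. If
$\alpha(x)=0$, then $\Phi(x)=0$.

\smallskip
We now construct $\Omega$, without reference to $V$ or the chart. Write
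$E=K\oplus K^{d-1}$ and identify $K^{d-1}$ with $\Q^{2d-2}$. Let
$\Lambda=\Z^{2d-2}$ and $\Lambda_n=\Lambda\cap[-n,n]^{2d-2}$. For
$u\in\Lambda$ and a nonzero $K$-linear functional $f$ on $K^{d-1}$, put
\[p_u=[(1,u)],\qquad H_{u,f}=\{(t,v):f(v)=tf(u)\}.\]
Let $O$ be an open orthant of $\Q^{2d-2}$. The nonzero $f$ whose kernels
meet $O$ form a nonempty set that is open in the Euclidean topology. So
finitely many of them give a rich set of hyperplanes $H_{0,f}$ through
$p_0$. For each of these $f$, the set $\Lambda\cap O\cap\ker f$ consists of
the lattice points in a nonempty open cone of $\ker f$, so it is dense in
$(\ker f)_R$. Hence finitely many of its members $v$ give a rich set of
points $p_v$ of $H_{0,f}$. Choose $n_0$ so that $\Lambda_{n_0}$ contains all
the vectors $v$ selected, for all $O$ and $f$, and let
$\Omega=\{p_u:u\in\Lambda_{n_0}\}$.

Suppose that $n\ge n_0$ and that $p_u$ is good or exceptional for all
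$u\in\Lambda_n$. Given $u\in\Lambda_{n+1}$, let $O$ be the orthant that is
negative exactly in the coordinates where $u$ is nonnegative. Then
$u+v\in\Lambda_n$ for every $v$ selected for $O$. The linear map
$(t,v)\mapsto(t,v+tu)$ sends $p_v$ to $p_{u+v}$ and $H_{0,f}$ to $H_{u,f}$.
By Rule 1, $H_{u,f}$ is good or exceptional for each $f$ selected for $O$,
and by Rule 2 so is $p_u$. By induction this holds for all $u\in\Lambda$.
Rule 1, applied to the points $p_{u+v}$ with $v\in\Lambda\cap\ker f$, now
shows that every hyperplane through any $p_u$ is good or exceptional.

Finally, let $p=[x]$ be any point. The polynomial map
\[(w_1,\dots,w_{d-2})\longmapsto\det(x,w_1,\dots,w_{d-2},\,\cdot\,)\]
takes $E_R^{d-2}$ onto $(p^0)_R$, and the union of the points $p_u$ is
dense in $E_R$. So the hyperplanes through $p$ that contain some $p_u$
form a rich set. By Rule 2, $p$ is good or exceptional.
\end{proof}

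\begin{thm}\label{rigid}
Let $d\ge5$, and let $V$ be an embedding of $E$ in $R^{2d-2}$ with
$\dim V_p=1$ for all points $p$. Then some chart fits $V$ at all points
with at most one exception.
\end{thm}

\begin{proof}
By Theorem \ref{lower} and Lemmas \ref{sections} and \ref{glue}, there are
a limit $V'$ of $V$ and a limit $V''$ of $V'$ such that some chart fits
$V''$ everywhere. Take $\Omega$ from Lemma \ref{spread}. The existence of
a chart that fits at every point of $\Omega$ is a first-order statement
about bases of finitely many subspaces. By {\L}o\'s's theorem it holds for
$L\mapsto V'_{g'L}$ for some $g'\in\GL(E)$, and then for
$L\mapsto V_{gL}$ for some $g\in\GL(E)$. By Lemma \ref{spread}, a chart
$(\alpha,T)$ fits this last embedding at all points but at most one. The
chart $(\alpha g^{-1},Tg^{-1})$ has the required property.
\end{proof}

\section{The largest gap between real and complex rank}\label{sgap}

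In this last section we apply Theorems \ref{lower} and \ref{rigid} to an
explicit family of graphs. Write $\ip{x,y}=\sum_jx_j\overline{y_j}$.

\begin{defn}
For $d\ge3$ and $n\ge1$, let $D_n$ be the set of nonzero vectors in
$\Z[i]^d$ whose entries have modulus at most $n$. The graph $G_{d,n}$ has
vertex set $D_n$, with distinct $x,y$ adjacent when $\ip{x,y}\ne0$. The
zero-nonzero pattern of the Gram matrix of $D_n$ is $Y_{d,n}$.
\end{defn}

The Gram matrix has rank $d$ and contains an identity matrix of order $d$.
The standard basis vectors are pairwise nonadjacent and have the all ones
vector as a common neighbor, so they form an OS-set. Every other vertex is
adjacent to one of them. With Theorem \ref{Zp} this gives the following.

\begin{obs}\label{complex}
The graph $G_{d,n}$ is connected, and
$\OS(G_{d,n})=\hmrp(G_{d,n})=\mr^\C(Y_{d,n})=d$.
\end{obs}

Both $\mr(G_{d,n})$ and $\mr^\R(Y_{d,n})$ are nondecreasing in $n$.

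\begin{lem}\label{compact}
If $\mr(G_{d,n})\le m$ for all $n$, or if $\mr^\R(Y_{d,n})\le m$ for all
$n$, then $E$ has an embedding $V$ in $R^m$, where $R=\R^*$, with
$\dim V_p=1$ for all points $p$. In the first case there is also a
nondegenerate symmetric bilinear form $\beta$ on $R^m$ such that
$\beta(V_p,V_q)=0$ whenever the points $p,q$ are orthogonal.
\end{lem}

\begin{proof}
A real matrix of rank at most $m$ indexed by $D_n$ has entries
$\beta_n(\phi_n(x),\phi'_n(y))$, where $\phi_n,\phi_n':D_n\to\R^m$ and
$\beta_n$ is a nondegenerate symmetric form. If the matrix is symmetric,
we can take $\phi'_n=\phi_n$. Let $D=\bigcup_nD_n$. In the ultrapower these
sequences give $\beta$ and $\phi,\phi':D\to R^m$ such that, for distinct
$x,y\in D$,
\[\beta(\phi(x),\phi'(y))=0\iff\ip{x,y}=0,\]
with $\phi'=\phi$ in the first case.

Choose $x_p\in D\cap p$ for each point $p$, and let
$V_L=\spn\{\phi(x_p):p\subseteq L\}$. If $p\not\subseteq L$, some $y\in D$
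is orthogonal to $L$ but not to $p$. Doubling $y$ if necessary, we may
assume $y\ne x_p$. Then $\beta(\cdot,\phi'(y))$ vanishes on $V_L$ but not at
$\phi(x_p)$. So $\phi(x_p)\notin V_L$, and all the assertions follow.
\end{proof}

\begin{thm}\label{pattern}
For $d\ge3$ and all sufficiently large $n$, $\mr^\R(Y_{d,n})=2d-2$. Thus
\[\max\{\mr^\R(Y):\mr^\C(Y)=d\}=2d-2.\]
\end{thm}

\begin{proof}
The lower bound follows from Lemma \ref{compact} and Theorem \ref{lower}.
The rest is Observation \ref{complex} and Proposition \ref{upperY}.
\end{proof}

\begin{thm}\label{main}
For $d\ge5$ and all sufficiently large $n$,
\[\hmrp(G_{d,n})=d\qquad\text{and}\qquad\mr(G_{d,n})=\mrp(G_{d,n})=2d-1.\]
Thus $\max\{\mrp(G):\hmrp(G)=d\}=2d-1$. For $d=3,4$ and all sufficiently
large $n$, $2d-2\le\mr(G_{d,n})\le\mrp(G_{d,n})\le2d-1$.
\end{thm}

\begin{proof}
The upper bounds follow from Observation \ref{complex} and Proposition
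\ref{upper}, and the lower bound $2d-2$ from Lemma \ref{compact} and
Theorem \ref{lower}. Let $d\ge5$, and suppose that $\mr(G_{d,n})\le2d-2$
for all $n$. Take $V$ and $\beta$ from Lemma \ref{compact} with $m=2d-2$,
and take a chart $(\alpha,T)$ from Theorem \ref{rigid}.

For $x,w\in E$, the vector $y=\ip{x,x}w-\ip{w,x}x$ is orthogonal to $x$.
So $\beta(\Phi(x),\Phi(y))=0$ unless $x$ or $y$ lies in the one point at
which the chart may fail to fit. The excluded pairs $(x,w)$ lie in a
proper algebraic subset, so this polynomial identity holds for all
$x,w\in E_R$. Taking $w$ orthogonal to $x$ gives
\begin{equation}\label{orth}
\beta(\Phi(x),\Phi(w))=0\quad\text{for all orthogonal }x,w\in E_R=C^d.
\end{equation}

After a unitary change of coordinates over $C$, $\alpha$ is a positive
multiple of the first coordinate, and $N_\alpha=R\oplus C^{d-1}$. Give
$N_\alpha$ the inner product $z\cdot w=\re\ip{z,w}$, and define operators
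$M$ and $J$ on it by
\[Mz\cdot w=\beta(Tz,Tw),\qquad J(t,u)=(0,iu).\]
Then $M$ is self-adjoint and has rank $2d-2$. For $z,w\in N_\alpha$, we
have $\ip{z,w}=0$ if and only if $z\cdot w=Jz\cdot w=0$.

Let $z=(t,u)$ with $t\ne0$ and $u\ne0$. The subspace
$\{w\in N_\alpha:\ip{z,w}=0\}$ contains vectors with nonzero first
coordinate, and so is spanned by them. On such vectors $\Phi$ is a nonzero
multiple of $T$. So (\ref{orth}) shows that $Mz\cdot w=0$ on this subspace,
that is,
\begin{equation}\label{span}
Mz\in\spn\{z,Jz\}.
\end{equation}
By density, $Mz\wedge z\wedge Jz=0$ for every $z$. Since $z$ and $Jz$ are
independent whenever $u\ne0$, (\ref{span}) also holds for $t=0$. Hence $M$
preserves $0\oplus C^{d-1}$. Being self-adjoint, it has $(1,0)$ as an
eigenvector, with eigenvalue $c$, say.

For $z=(1,u)$ with $u\neq0$, comparing first coordinates in (\ref{span})
shows that $(M-cI)z$ is a multiple of $Jz$. So $(M-cI)z\cdot z=0$. By
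homogeneity and density this holds for all $z\in N_\alpha$, and therefore
$M=cI$. Then $M$ has rank $0$ or $2d-1$, a contradiction.
\end{proof}

\begin{cor}\label{pairs}
For $d\ge5$, there is a graph $G$ with $\hmrp(G)=d$ and $\mrp(G)=r$ if and
only if $d\le r\le2d-1$. For $d=3,4$, every $r$ with $d\le r\le2d-2$
occurs. For $d=1,2$, only $r=d$ occurs.
\end{cor}

\begin{proof}
We use the passage from patterns to graphs in \cite[Theorem 3.1]{BFH}.
Let $Y$ have no zero row or column, and let $G_Y$ consist of two cliques
joined according to $Y$. Suppose $[\ip{x_j,y_k}]$ has pattern $Y$, with
vectors in $F^s$, where $F$ is $\R$ or $\C$. For generic $P\in\GL_s(F)$,
the Gram matrix of the vectors $Px_j$ and $(P^*)^{-1}y_k$ is described by
$G_Y$. Conversely, every matrix described by $G_Y$ has a block with
pattern $Y$. So $\mrp(G_Y)=\mr^\R(Y)$ and $\hmrp(G_Y)=\mr^\C(Y)$.

By Theorem \ref{pattern}, the pair $(j+2,2j+2)$ occurs for every $j\ge1$.
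Adding $d-j-2$ disjoint edges gives $(d,d+j)$ for $1\le j\le d-2$, and $d$
disjoint edges give $(d,d)$. For $d=2$, replace the finitely many
orthogonal pairs of lines of $\C^2$ that contain the vectors of a Gram
representation by distinct orthogonal pairs of lines of $\R^2$.
Proposition \ref{upper} and Theorem \ref{main} give the rest.
\end{proof}

The same results measure how far the zero forcing bound of Theorem
\ref{Zp} can be from the real maximum nullity when it is exact over $\C$.

\begin{cor}
If $G$ has an edge and $\hMp(G)=\Zp(G)$, then
\[\Zp(G)-\Mp(G)\le\OS(G)-1.\]
For each $d\ge5$, equality holds for a connected graph of this kind with
$\OS(G)=d$.
\end{cor}

\begin{proof}
By Theorem \ref{Zp}, the hypothesis says that $\hmrp(G)=\OS(G)$, and the
left side equals $\mrp(G)-\OS(G)$. Apply Proposition \ref{upper},
Observation \ref{complex} and Theorem \ref{main}.
\end{proof}

Corollary \ref{pairs} leaves exactly two pairs undecided, because Lemma
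\ref{sections} needs a proper subspace of dimension 4. Also, the use of
ultrapowers gives no explicit bound on $n$.

\begin{quest}
Is there a graph $G$ for which $(\hmrp(G),\mrp(G))$ is $(3,5)$ or $(4,7)$?
\end{quest}

\begin{quest}
For $d\ge5$, what is the least order of a graph $G$ with $\hmrp(G)=d$ and
$\mrp(G)=2d-1$?
\end{quest}

\begin{thebibliography}{99}

\bibitem{BBF} F. Barioli, W. Barrett, S. M. Fallat, H. T. Hall, L. Hogben,
B. Shader, P. van den Driessche, and H. van der Holst. Zero forcing
parameters and minimum rank problems. {\em Linear Algebra Appl.}
433 (2010), 401--411.

\bibitem{BFH} F. Barioli, S. M. Fallat, H. T. Hall, D. Hershkowitz,
L. Hogben, H. van der Holst, and B. Shader. On the minimum rank of not
necessarily symmetric matrices: a preliminary study.
{\em Electron. J. Linear Algebra} 18 (2009), 126--145.

\bibitem{BFHRS} A. Berman, S. Friedland, L. Hogben, U. G. Rothblum, and
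B. Shader. Minimum rank of matrices described by a graph or pattern over
the rational, real and complex numbers. {\em Electron. J. Combin.}
15 (2008), R25.

\bibitem{BM} P. Borwein and W. O. J. Moser. A survey of Sylvester's problem
and its generalizations. {\em Aequationes Math.} 40 (1990), 111--135.

\bibitem{CK} C. C. Chang and H. J. Keisler. {\em Model Theory}, 3rd ed.
North-Holland, 1990.

\bibitem{Chow} W.-L. Chow. On the geometry of algebraic homogeneous spaces.
{\em Ann. of Math.} 50 (1949), 32--67.

\bibitem{GRS} R. L. Graham, B. L. Rothschild, and J. H. Spencer.
{\em Ramsey Theory}, 2nd ed. Wiley, 1990.

\bibitem{OS} P. Hackney, B. Harris, M. Lay, L. H. Mitchell, S. K. Narayan,
and A. Pascoe. Linearly independent vertices and minimum semidefinite rank.
{\em Linear Algebra Appl.} 431 (2009), 1105--1115.

\bibitem{KS} A. Khrennikov and K. Svozil. Faithful real embedding of a
three-dimensional complex Kochen--Specker configuration.
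arXiv:2511.17223, 2025.

\bibitem{Lal} O. Lalonde. Quantum colorings of spheres.
arXiv:2606.10872, 2026.

\bibitem{Leib} A. Leibman. Multiple recurrence theorem for nilpotent group
actions. {\em Geom. Funct. Anal.} 4 (1994), 648--659.

\bibitem{NS} M. Navara and K. Svozil. Complex coordinates forced by finite
orthogonality hypergraphs in dimension three. arXiv:2609.20205, 2026.

\bibitem{vN} J. von Neumann. {\em Continuous Geometry}. Princeton
University Press, 1960.

\bibitem{PTT} J. Pach, G. Tardos, and G. T\'oth. Disjointness graphs of
segments. In {\em 33rd International Symposium on Computational Geometry},
2017.

\end{thebibliography}
\end{document}
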